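\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\title{Dilations and parallelepipeds without unimodular triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an integral polytope $P$, let $U(P)$ be the set of positive integers $c$ such that $cP$ has a unimodular triangulation. This set is closed under taking multiples by work of Knudsen, Mumford, and Waterman, and it is cofinite by a theorem of Liu. We prove that divisibility is the only relation among finitely many dilations: every subset of $\{1,\dots,n\}$ that is closed under multiples in this range is the initial part of some $U(P)$. In particular, $U(P)$ need not be closed under addition. We also exhibit a four-dimensional integral parallelepiped with no unimodular triangulation. This settles two open questions in the negative.
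\end{abstract}

\section{Introduction}

A polytope is \emph{integral} if its vertices are lattice points. A triangulation of it is \emph{unimodular} if the vertices of each maximal simplex form an affine basis of the lattice. The standard reference on such triangulations is the memoir of Haase, Paffenholz, Piechnik, and Santos \cite{HPPS}. For an integral polytope $P$, put
\[
U(P) := \{ c \in \bb Z_{>0} : cP \text{ has a unimodular triangulation} \}.
\]
This set has been studied since the first proof of semistable reduction. It obeys the following two laws.

\begin{thm} \label{thm:known}
Let $P$ be an integral polytope.
\begin{enumerate}[label=(\alph*)]
\item (Knudsen--Mumford--Waterman \cite{KKMS}; see also \cite{HPPS}.) The set $U(P)$ is nonempty and contains all positive multiples of its elements.
\item (Liu \cite{Liu}.) The set $U(P)$ contains all sufficiently large integers.
\end{enumerate}
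\end{thm}

It is natural to expect a third law, namely that $U(P)$ is closed under addition. Liu proves (b) by finding a numerical semigroup inside $U(P)$. Santos and Ziegler \cite{SZ} showed that the factors which work for all three-dimensional polytopes at once form an additive semigroup. Whether $U(P)$ itself is always a semigroup is the first open problem listed in \cite{Liu}. Our main theorem shows that it is not.

\begin{thm} \label{thm:main}
For every integer $k \ge 2$ there is an integral polytope $P_k$ of dimension $2k-1$ such that $cP_k$ has a unimodular triangulation if and only if $c$ is not a proper divisor of $k$.
\end{thm}

Here $1$ counts as a proper divisor and $k$ does not. For example, $U(P_{25})$ consists of all positive integers except $1$ and $5$. Thus $2P_{25}$ and $3P_{25}$ have unimodular triangulations, but $5P_{25}$ has none. Taking products of these polytopes, we determine all the relations that hold among finitely many dilations.

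\begin{thm} \label{thm:patterns}
Let $S \subset \{1,\dots,n\}$. There is an integral polytope $P$ with $U(P) \cap \{1,\dots,n\} = S$ if and only if $S$ contains every element of $\{1,\dots,n\}$ that is a multiple of an element of $S$.
\end{thm}

Our second result concerns special classes of polytopes. Three classes are singled out in \cite{Liu}: smooth polytopes, matroid polytopes, and parallelepipeds. Backman and Liu \cite{BL} have since constructed unimodular triangulations of matroid base polytopes. Parallelepipeds have the integer decomposition property, so the usual obstruction to a unimodular triangulation is absent. In dimension three they are moreover covered by unimodular simplices, by a theorem of Codenotti and Santos \cite{CS}. Nevertheless, we have the following.

\begin{thm} \label{thm:par}
Let $q$ be an even integer, and let $p$ be coprime to $q$ with $1 < p < q/2$. Then the parallelepiped in $\bb R^4$ spanned by
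\[
(1,0,0,0), \quad (0,1,0,0), \quad (0,0,1,0), \quad (1,p,q-p,q)
\]
has no unimodular triangulation. Consequently, there are integral parallelepipeds without unimodular triangulations in every dimension $d \ge 4$.
\end{thm}

The smallest member of this family has last generator $(1,3,5,8)$ and contains $23$ lattice points.

We now describe the proofs and their sources. The analogue of Theorem~\ref{thm:main} for the integer decomposition property is due to Laso\'n and Micha{\l}ek \cite{LM}, who were answering questions from \cite{CHHH}. Their examples are segmental fibrations in the sense of \cite{BDGM}. Our polytopes are variants of theirs with very long fibers, and the ``only if'' half of Theorem~\ref{thm:main} uses their obstruction, a single indecomposable lattice point in $kP_k$. The new part is the ``if'' half. It does not follow from \cite{LM}, because the integer decomposition property does not imply the existence of a unimodular triangulation. Nor can we use the method of \cite{KKMS} and \cite{Liu}, which refines a dilated triangulation of the polytope, since the lattice point needed to lower the index is not available until $c$ reaches $k$.

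Instead, we write $cP_k$ as a projection of a prism over a dilated simplex and look for a unimodular section of the projection. We show that such a section is provided by a decreasing sequence of integer functions, each satisfying one linear equation. We call this sequence a \emph{schedule}. The number of equations is enormous, but when $c$ does not divide $k$ each of them has a little slack, and long fibers allow us to use this slack one equation at a time.

The proof of Theorem~\ref{thm:par} is short. The interior lattice points of the parallelepiped lie in a plane, and two faces force two crossing paths through these points. Such pairs of paths are familiar from the second dilation of an empty tetrahedron, as studied by Kantor and Sarkaria \cite{KS} and in \cite{SZ}. The four-dimensional cone of Bouvier and Gonzalez-Sprinberg \cite{BGS} is a related example. Our observation is that the whole parallelepiped spanned by such a cone still has too few lattice points to avoid the crossing.

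Several questions remain open here. We do not settle the case of smooth polytopes, nor that of three-dimensional parallelepipeds. Theorem~\ref{thm:patterns} describes only the initial parts of the sets $U(P)$, and we do not know whether every cofinite set closed under multiples is equal to some $U(P)$. We make no claim that our triangulations are regular.

Section~\ref{sec:prelim} collects general facts about prisms and projections. Section~\ref{sec:par} proves Theorem~\ref{thm:par} and is independent of what follows it. Section~\ref{sec:schedules} defines the polytopes $P_k$ and reduces their triangulation to the construction of schedules. Section~\ref{sec:main} constructs the schedules and proves Theorems~\ref{thm:main} and~\ref{thm:patterns}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Polytopes}

It will be convenient to allow any lattice $\Lambda$ of full rank in a real vector space, and not only $\bb Z^d \subset \bb R^d$. For an integral polytope $P$, let $N(P)$ be the group of lattice vectors parallel to the affine hull of $P$. The \emph{index} of an integral simplex $\sigma$ is the index in $N(\sigma)$ of the subgroup generated by the edge vectors of $\sigma$. The simplex is \emph{unimodular} if its index is $1$. Among integral simplices with the same affine hull, the index is proportional to the volume.

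A \emph{wall} of a triangulation is a simplex of codimension one. It either lies in the boundary of the polytope or is shared by exactly two maximal simplices.

The next facts are standard; see \cite{HPPS}.

\begin{prop} \label{prop:standard}
Let $P$ and $Q$ be integral polytopes with unimodular triangulations.
\begin{enumerate}[label=(\alph*)]
\item Every face of $P$ has a unimodular triangulation.
\item The product $P \times Q$ has a unimodular triangulation.
\item For every positive integer $n$, each lattice point of $nP$ is a sum of $n$ lattice points of $P$.
\end{enumerate}
\end{prop}

The conclusion of (c) is the integer decomposition property. By (a) and (b), any two integral polytopes satisfy
\begin{equation} \label{eq:product}
U(P \times Q) = U(P) \cap U(Q).
\end{equation}

\subsection{Prisms}

Let $\mc A$ be a unimodular triangulation of a polytope $Q$, with vertex set $V$. We identify a function $V \to \bb Z$ with its extension to $Q$ that is affine on each simplex of $\mc A$. The following is a form of the well-known chimney construction \cite{HPPS}.

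\begin{prop} \label{prop:prism}
Let $H$ be a positive integer, and let $s_1,\dots,s_N : V \to \bb Z$ satisfy $H \ge s_1 \ge \dots \ge s_N \ge 0$. Then $Q \times [0,H]$ has a unimodular triangulation in which every maximal simplex is contained in $\sigma \times [0,H]$ for some $\sigma \in \mc A$, and lies weakly above or weakly below the graph of each $s_j$.
\end{prop}

\begin{proof}
Extend the given functions to a decreasing chain from the constant $H$ to the constant $0$, in which each step lowers the value at a single vertex by $1$. Suppose a step lowers the value at $v$. Over a simplex $\sigma \in \mc A$ containing $v$, the region between the two graphs is a unimodular simplex. Over any other simplex the two graphs coincide.

For fixed $\sigma$, the resulting simplices form a staircase triangulation of $\sigma \times [0,H]$. Its restriction to the prism over a face of $\sigma$ is the triangulation obtained in the same way from that face. Hence these triangulations fit together.
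\end{proof}

\subsection{Projections}

Let $\mc T$ be a unimodular triangulation of a polytope $R$ of dimension $n \ge 2$, and let $W \in N(R)$ be primitive. Let $\rho$ be the quotient map by the line $\bb RW$. We give its target the lattice $\Lambda/\bb ZW$.

For a wall $F$ of $\mc T$ we have $N(R)/N(F) \cong \bb Z$. The absolute value of the class of $W$ in this group will be called the \emph{height} of $F$. The height is zero exactly when $W$ is parallel to $F$. Otherwise $\rho(F)$ is a simplex, and since $F$ is unimodular, the index of $\rho(F)$ is the order of $N(R)/(N(F)+\bb ZW)$. That is,
\begin{equation} \label{eq:height}
\text{the index of $\rho(F)$ equals the height of $F$.}
\end{equation}

We will triangulate $\rho(R)$ by projecting a section of $\rho$, as in the theory of fiber polytopes \cite{BS}. We use the following criterion.

\begin{prop} \label{prop:section}
Label each maximal simplex of $\mc T$ as \emph{low} or \emph{high}. Assume that whenever a low and a high simplex share a wall, $W$ is transversal to this wall and points from the low simplex into the high one. Let $\Gamma$ consist of
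\begin{enumerate}[label=(\alph*)]
\item the walls shared by a low and a high simplex,
\item the boundary walls of high simplices through which $W$ points strictly into $R$, and
\item the boundary walls of low simplices through which $W$ points strictly out of $R$.
\end{enumerate}
Then the simplices $\rho(F)$ with $F \in \Gamma$ are the maximal simplices of a triangulation of $\rho(R)$.
\end{prop}

\begin{proof}
In the affine hull of $\rho(R)$, choose finitely many hyperplanes whose union contains $\rho(F)$ for every $F \in \mc T$ with $\dim \rho(F) \le n-2$. They cut $\rho(R)$ into polytopes of dimension $n-1$, which we call chambers.

Consider the line over an interior point of a chamber $C$, directed by $W$. It runs through a sequence of maximal simplices, crossing walls transversally in their relative interiors. By assumption it never passes from a high simplex to a low one. It therefore meets exactly one member of $\Gamma$. This member is of type (a) if both labels occur, of type (b) if all the simplices are high, and of type (c) if all are low.

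Each $\rho(F)$ with $F \in \Gamma$ is a union of chambers, so the member in question depends only on $C$. It defines an affine section $\gamma_C : C \to R$ of $\rho$. Over $C$, the part of $R$ before $\gamma_C$ is covered by low simplices, and the part after $\gamma_C$ by high simplices.

Suppose that two chambers $C$, $C'$ share a facet $D$, and that $\gamma_C$ and $\gamma_{C'}$ differ on $D$. The points of $\rho^{-1}(D)$ between the two sections form a set of dimension $n-1$, and each of them lies in both a low and a high simplex. Hence some low simplex and some high simplex share a wall that is parallel to $W$, contrary to our assumption. So $\gamma_C$ and $\gamma_{C'}$ agree on $D$.

Since $\rho(R)$ is convex, any two chambers containing a given point are joined by a sequence of chambers containing that point, with consecutive chambers sharing a facet. Thus the maps $\gamma_C$ glue to a section of $\rho$ over all of $\rho(R)$. The image of this section is the union of the walls in $\Gamma$. So $\rho$ maps the subcomplex of $\mc T$ generated by $\Gamma$ bijectively onto $\rho(R)$, which proves the proposition.
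\end{proof}

\section{Parallelepipeds} \label{sec:par}

\subsection{Notation}

Let $p$ and $q$ be as in Theorem~\ref{thm:par}, and call the parallelepiped $\Pi$. We use coordinates $t_1,\dots,t_4$ with respect to its generators, taken in the order
\[
(1,p,q-p,q), \quad (1,0,0,0), \quad (0,0,1,0), \quad (0,1,0,0).
\]
In these coordinates $\Pi = [0,1]^4$, and the lattice is
\[
\Lambda = \bb Z^4 + \bb Z \cdot \tfrac1q (1,-1,p,-p).
\]
Since $p$ and $q$ are coprime, the lattice points of $\Pi$ are its sixteen vertices and the $q-1$ points
\[
z(a,b) := \tfrac1q (a,\, q-a,\, b,\, q-b), \qquad 1 \le a,b \le q-1, \quad b \equiv pa \pmod q.
\]
Each of the latter points is determined by $a$ alone, and also by $b$ alone. They all lie in the plane $t_1+t_2 = t_3+t_4 = 1$, on which $(a,b)$ are affine coordinates.

\subsection{Forced edges}

\begin{prop} \label{prop:forced}
Let $\mc T$ be a unimodular triangulation of $\Pi$. If $\abs{a-a'} = 1$ or $\abs{b-b'} = 1$, then the lattice points $z(a,b)$ and $z(a',b')$ are joined by an edge of $\mc T$.
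\end{prop}

\begin{proof}
Let $\pi$ be the projection to the coordinates $(t_1,t_2)$. The lattice $\pi(\Lambda) = \bb Z^2 + \bb Z\cdot\frac1q(1,-1)$ has determinant $1/q$. The nonzero images of lattice points of $\Pi$ are $(1,1)$ and the vectors
\[
g_a := \tfrac1q(a,q-a), \qquad 0 \le a \le q.
\]

The face $t_1 = t_2 = 0$ of $\Pi$ is a square, so it contains a triangle $\tau \in \mc T$. Consider a maximal simplex of $\mc T$ containing $\tau$, and let $y$, $y'$ be its other two vertices. Its edge vectors generate $\Lambda$, and $\pi(\tau) = \{0\}$. Hence $\pi(y)$, $\pi(y')$ is a basis of $\pi(\Lambda)$. As $q$ is even, the vector $(1,1) = 2g_{q/2}$ belongs to no basis. Also $\det(g_a,g_{a'}) = (a-a')/q$. It follows that $\{\pi(y),\pi(y')\} = \{g_i,g_{i+1}\}$ for some $i$.

Now fix $1 \le a \le q-2$, and let $x$ be a point in the relative interior of $\tau$. For small $\delta > 0$, the point $x + \delta(g_a+g_{a+1},0,0)$ belongs to $\Pi$. It lies in a maximal simplex that contains $x$, and therefore contains $\tau$. For this simplex, the cone spanned by $g_i$ and $g_{i+1}$ contains $g_a+g_{a+1}$, so $i = a$. There is only one lattice point of $\Pi$ over each of $g_a$ and $g_{a+1}$. These two points must then be $y$ and $y'$, so they span an edge of $\mc T$.

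This proves the statement for $\abs{a-a'} = 1$. The projection to $(t_3,t_4)$ has the same image lattice and the same images of lattice points, so the same argument applies to $\abs{b-b'} = 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:par}]
Let $r \in \{1,\dots,q-1\}$ be the inverse of $p$ modulo $q$. It is odd and different from $1$ and $q-1$, so $3 \le r \le q-3$. By Proposition~\ref{prop:forced}, a unimodular triangulation of $\Pi$ would contain both of the edges
\[
E = [\, z(r-1,\,q+1-p),\ z(r,1) \,], \qquad E' = [\, z(1,p),\ z(r+1,\,p+1) \,].
\]
In the coordinates $(a,b)$, the edge $E'$ is the graph of a function on $[1,r+1]$ with values in $[p,p+1]$. The edge $E$ lies over the subinterval $[r-1,r]$. It begins strictly above $E'$, because $q+1-p > p+1$, and it ends strictly below $E'$, because $1 < p$. So $E'$ meets the relative interior of $E$, which is impossible for distinct edges of a triangulation.

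For $d > 4$, the parallelepiped $\Pi \times [0,1]^{d-4}$ has $\Pi$ as a face, and Proposition~\ref{prop:standard}(a) applies.
\end{proof}

\begin{exam}
For $(p,q) = (3,8)$, the two edges are $[z(2,6),z(3,1)]$ and $[z(1,3),z(4,4)]$. They have the same midpoint.
\end{exam}

\section{Alcoves and schedules} \label{sec:schedules}

\subsection{The polytopes $P_{k,m}$}

Fix integers $k \ge 2$ and $m \ge 2$. Let $\Delta \subset \bb R^{2k}$ be the convex hull of the standard basis vectors $e_1,\dots,e_{2k}$. Define
\[
w := (-1,1,-1,1,\dots,-1,1) \in \bb Z^{2k}, \qquad B(x) := x_2 + x_4 + \dots + x_{2k}.
\]
Then $w$ is parallel to $\Delta$ and $B(w) = k$. On $c\Delta$ we have $0 \le B \le c$.

The vector
\[
W := (w,\, mk+2) \in \bb Z^{2k+1}
\]
is primitive and parallel to the prism $\Delta \times [0,m]$. Let $\rho$ be the quotient map by $\bb RW$, and set
\[
P_{k,m} := \rho(\Delta \times [0,m]).
\]
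This is an integral polytope of dimension $2k-1$, and $cP_{k,m} = \rho(c\Delta \times [0,mc])$. The polytope $P_k$ of Theorem~\ref{thm:main} will be $P_{k,m}$ for a sufficiently large $m$.

\subsection{Peaks and valleys} \label{sec:alcoves}

Fix a positive integer $c$, and let $V := c\Delta \cap \bb Z^{2k}$. The hyperplanes on which a sum $x_i + x_{i+1} + \dots + x_j$ of consecutive coordinates takes an integer value cut $c\Delta$ into unimodular simplices, called \emph{alcoves}. These form a triangulation $\mc A$ with vertex set $V$. We recall its standard description \cite{KKMS,LP}.

Put $r_i := e_{i+1} - e_i$, with indices taken modulo $2k$. The vertices of an alcove can be listed cyclically as $v_l$, $l \in \bb Z/2k$, so that the steps $v_l - v_{l-1}$ are $r_1,\dots,r_{2k}$ in some order. If the wall opposite $v_l$ is not in the boundary, then the alcove on its other side is obtained by exchanging the two steps at $v_l$. In other words, $v_l$ is replaced by $v_{l-1} + v_{l+1} - v_l$.

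We have $B(r_i) = 1$ for odd $i$ and $B(r_i) = -1$ for even $i$. We call the corresponding steps \emph{up} and \emph{down}. Thus the numbers $B(v_l)$ form a closed walk with $k$ up steps and $k$ down steps. A vertex is a \emph{peak} of the alcove if it is reached by an up step and left by a down step. It is a \emph{valley} in the opposite case. For an alcove $\sigma$, define $\epsilon_\sigma : V \to \{0,\pm1\}$ to be $1$ at the peaks of $\sigma$, $-1$ at its valleys, and $0$ elsewhere. For a function $f$ on $V$, we then have
\begin{equation} \label{eq:pairing}
\pair{\epsilon_\sigma}{f} := \sum_{v \in V} \epsilon_\sigma(v) f(v) = \sum_{\text{up steps}} \bigl( f(v_l) - f(v_{l-1}) \bigr).
\end{equation}

The up steps add up to $w$. So $\pair{\epsilon_\sigma}{f}$ is the derivative in the direction $w$ of the affine function that agrees with $f$ at the vertices of $\sigma$. In particular,
\begin{equation} \label{eq:values}
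\pair{\epsilon_\sigma}{1} = 0, \qquad \pair{\epsilon_\sigma}{x_2} = 1, \qquad \pair{\epsilon_\sigma}{B} = k.
\end{equation}
Likewise, the barycentric coordinate of a vertex $v$ of $\sigma$ has derivative $\epsilon_\sigma(v)$ in the direction $w$.

We define the \emph{time} of $\sigma$ by
\[
t(\sigma) := \frac{1}{2k} \pair{\epsilon_\sigma}{B^2}.
\]
It depends only on $\epsilon_\sigma$.

\begin{prop} \label{prop:time}
Let $\sigma$ be an alcove.
\begin{enumerate}[label=(\alph*)]
\item The time $t(\sigma)$ is the average of $B$ over the vertices of $\sigma$.
\item Suppose that $\sigma$ shares a wall with another alcove $\sigma'$. If $w$ is parallel to this wall, then $\epsilon_\sigma = \epsilon_{\sigma'}$. If $w$ points across it from $\sigma$ into $\sigma'$, then $t(\sigma) < t(\sigma')$.
\end{enumerate}
\end{prop}

\begin{proof}
The difference $B(v_l)^2 - B(v_{l-1})^2$ equals $B(v_l) + B(v_{l-1})$ on an up step, and the negative of this on a down step. These differences add up to zero around the cycle. So the sum of $B(v_l)+B(v_{l-1})$ over the up steps equals the same sum over the down steps. The two sums together give $2\sum_l B(v_l)$. By \eqref{eq:pairing} we get $\pair{\epsilon_\sigma}{B^2} = \sum_l B(v_l)$, which is (a).

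For (b), let the wall be opposite $v_l$. If $w$ is parallel to it, then $\epsilon_\sigma(v_l) = 0$. In that case $w = \sum_v \epsilon_\sigma(v)v$ involves only vertices of $\sigma'$. These are linearly independent, so $\epsilon_{\sigma'} = \epsilon_\sigma$. If $w$ points into $\sigma'$, then $\epsilon_\sigma(v_l) = -1$, so $v_l$ is a valley. The vertex that replaces it satisfies $B(v_{l-1}+v_{l+1}-v_l) = B(v_l)+2$, and (a) gives $t(\sigma') > t(\sigma)$.
\end{proof}

The next proposition is where divisibility enters the construction.

\begin{prop} \label{prop:slack}
Suppose that $c$ does not divide $k$, and let $\sigma$ be an alcove.
\begin{enumerate}[label=(\alph*)]
\item If $t(\sigma) \ge c/2$, then $\sigma$ has a valley $u$ with $B(u) \ge 1$.
\item If $t(\sigma) \le c/2$, then $\sigma$ has a peak $u$ with $B(u) \le c-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume that $B$ vanishes at every valley. Let $n_1,\dots,n_h \in \{1,\dots,c\}$ be its values at the peaks. By \eqref{eq:values} we have $\sum n_i = k$, so the $n_i$ are not all equal to $c$. Therefore $2k\,t(\sigma) = \sum n_i^2 < ck$. This proves (a).

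Assume instead that $B = c$ at every peak. Let $n_1,\dots,n_h \in \{1,\dots,c\}$ be the values of $c-B$ at the valleys. Again $\sum n_i = k$, and so
\[
2k\,t(\sigma) - 2ck = \pair{\epsilon_\sigma}{(c-B)^2} = -\sum n_i^2 > -ck.
\]
Hence $t(\sigma) > c/2$, which proves (b).
\end{proof}

\subsection{Schedules}

List the distinct functions $\epsilon_\sigma$ as $\epsilon_1,\dots,\epsilon_N$, in such an order that their times satisfy $t_1 \le \dots \le t_N$. For an alcove $\sigma$, let $j(\sigma)$ be the number with $\epsilon_\sigma = \epsilon_{j(\sigma)}$. Note that $N = N(k,c)$ does not depend on $m$.

A \emph{schedule} for $c$ is a sequence of functions $s_1,\dots,s_N : V \to \bb Z$ such that
\[
mc \ge s_1 \ge s_2 \ge \dots \ge s_N \ge 0
\]
and $0 < \pair{\epsilon_j}{s_j} < mk+2$ for all $j$. It is \emph{unimodular} if $\pair{\epsilon_j}{s_j} = mk+1$ for all $j$. Given a schedule, we write $G_\sigma \subset c\Delta \times [0,mc]$ for the graph of $s_{j(\sigma)}$ over the alcove $\sigma$.

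\begin{prop} \label{prop:schedule}
Given a schedule for $c$, there is a triangulation of $cP_{k,m}$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For every alcove $\sigma$, the image $\rho(G_\sigma)$ is a maximal simplex. Its index is $mk+2-\pair{\epsilon_j}{s_j}$, where $j = j(\sigma)$.
\item All other maximal simplices are unimodular.
\end{enumerate}
In particular, if there is a unimodular schedule for $c$, then $c \in U(P_{k,m})$.
\end{prop}

\begin{proof}
Triangulate $R := c\Delta \times [0,mc]$ by applying Proposition~\ref{prop:prism} to $\mc A$ and the schedule. Each maximal simplex lies over a unique alcove $\sigma$. Label it high if it lies above $G_\sigma$, and low if it lies below. To verify the hypothesis of Proposition~\ref{prop:section}, let $F$ be a wall shared by a low simplex over $\sigma$ and a high simplex over $\sigma'$. Write $j = j(\sigma)$ and $j' = j(\sigma')$, and denote points of $R$ by $(x,y)$.

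\textbf{Case 1:} $\sigma = \sigma'$.

Then $F = G_\sigma$. This wall is cut out by the integral affine function $y - s_j(x)$, where $s_j$ is extended affinely from $\sigma$. The derivative of this function in the direction $W$ is $mk+2-\pair{\epsilon_j}{s_j}$, which is positive. So $W$ points from the low simplex into the high one, and this number is the height of $F$.

\textbf{Case 2:} $\sigma \ne \sigma'$.

Then $\sigma \cap \sigma'$ is a wall of $\mc A$, and $F$ has full dimension in $(\sigma \cap \sigma') \times [0,mc]$. On $F$ we have $s_{j'}(x) \le y \le s_j(x)$, so $s_{j'} < s_j$ at some point. Since the schedule is decreasing, $j < j'$. Thus $\epsilon_\sigma \ne \epsilon_{\sigma'}$ and $t(\sigma) \le t(\sigma')$. By Proposition~\ref{prop:time}(b), the vector $w$ is not parallel to $\sigma \cap \sigma'$, and it does not point from $\sigma'$ into $\sigma$. So $W$ points from the low simplex into the high one. The wall $F$ is cut out by the barycentric coordinate of a vertex $v$ of $\sigma$, so its height is $\abs{\epsilon_\sigma(v)} = 1$.

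Proposition~\ref{prop:section} now gives a triangulation of $\rho(R) = cP_{k,m}$, and it remains to examine the set $\Gamma$. Since $\pair{\epsilon_\sigma}{s_{j(\sigma)}} \ne 0$, the function $s_{j(\sigma)}$ is not constant on $\sigma$. Hence there are both low and high simplices over $\sigma$, and $G_\sigma \in \Gamma$. For the same reason, the bottom wall $\sigma \times \{0\}$ belongs to a low simplex, and the top wall $\sigma \times \{mc\}$ belongs to a high one. As $W$ points into $R$ at the bottom and out of $R$ at the top, neither of these walls is in $\Gamma$.

Every other boundary wall lies over a boundary wall of $\mc A$. It is therefore cut out by a barycentric coordinate, and its height is $0$ or $1$. If it belongs to $\Gamma$, it is transversal to $W$ and its height is $1$. We conclude that all members of $\Gamma$ other than the $G_\sigma$ have height $1$. Both claims now follow from \eqref{eq:height}.
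\end{proof}

\section{Main proof} \label{sec:main}

We keep the notation of Section~\ref{sec:schedules}. We first treat the divisors of $k$, and then construct unimodular schedules for all other dilation factors.

\subsection{Divisors of $k$}

Consider the point
\[
z := \rho\left( \tfrac12,\dots,\tfrac12,\ \tfrac{mk}{2} \right) \in kP_{k,m}.
\]
Subtracting and adding $W/2$ gives
\begin{equation} \label{eq:z}
z = \rho(1,0,\dots,1,0,\ -1) = \rho(0,1,\dots,0,1,\ mk+1).
\end{equation}
So $z$ is a lattice point.

\begin{prop} \label{prop:divisors}
If $c$ is a proper divisor of $k$, then $c \notin U(P_{k,m})$.
\end{prop}

\begin{proof}
We first show that every lattice point of $cP_{k,m}$ is the image of a lattice point of $c\Delta \times [0,mc]$. Choose any preimage $(x,y)$ in this prism. It is congruent modulo $\bb Z^{2k+1}$ to $\lambda W$ for some $0 \le \lambda < 1$. If $\lambda > 0$, then $x_i \ge \lambda$ for even $i$ and $x_i \ge 1-\lambda$ for odd $i$. This gives $c = \sum x_i \ge k$, which is false. So $\lambda = 0$, as required.

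Now suppose that $c \in U(P_{k,m})$. By Proposition~\ref{prop:standard}(c), the point $z$ is a sum of $k/c$ lattice points of $cP_{k,m}$. Adding their integral preimages, we obtain an integral preimage of $z$ in $k\Delta \times [0,mk]$. However, the only integral preimages of $z$ whose first $2k$ coordinates are nonnegative are the two shown in \eqref{eq:z}. Neither has its last coordinate in $[0,mk]$, a contradiction.
\end{proof}

\begin{prop} \label{prop:k}
We have $k \in U(P_{k,m})$.
\end{prop}

\begin{proof}
Take $c = k$ and $s_j = mB$ for all $j$. By \eqref{eq:values}, this is a schedule with $\pair{\epsilon_j}{s_j} = mk$. In the triangulation from Proposition~\ref{prop:schedule}, the simplices $\rho(G_\sigma)$ have index $2$, and all other maximal simplices are unimodular. The simplices $\rho(G_\sigma)$ are the images of the alcoves under the single injective affine map $x \mapsto \rho(x,mB(x))$. They therefore triangulate a simplex $S$, and $z$ is the barycenter of $S$.

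Keep the triangulation of $\partial S$ and of everything outside $S$, and retriangulate $S$ by coning from $z$. Each new maximal simplex has as its base the image of a wall of $\mc A$ lying in some facet $x_i = 0$. The alcove containing this wall has its remaining vertex at $x_i = 1$, whereas $z$ corresponds to a point with $x_i = 1/2$. So the new simplex has half the volume of a simplex of index $2$, and it is unimodular.
\end{proof}

\subsection{Non-divisors of $k$}

The function $mB$ misses the equation for a unimodular schedule by exactly $1$. We will correct it at the vertex provided by Proposition~\ref{prop:slack}. To keep the sequence decreasing, we then pass to an affine function of smaller slope, which makes the next correction larger. The growth is recorded by the integers
\[
\kappa_0 := 0, \qquad \kappa_{i+1} := \kappa_i + (k\kappa_i+1).
\]
These depend on $k$ but not on $m$.

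\begin{prop} \label{prop:small}
Suppose that $c$ does not divide $k$ and that $m \ge \kappa_N$, where $N = N(k,c)$. Then there is a unimodular schedule for $c$.
\end{prop}

\begin{proof}
Let $J$ be the number of indices $j$ with $t_j < c/2$. For $u \in V$, let $\delta_u : V \to \{0,1\}$ be the indicator function of $u$.

First let $j > J$, and put $i = j-J-1$. By Proposition~\ref{prop:slack}(a), there is a point $u$ with $\epsilon_j(u) = -1$ and $B(u) \ge 1$. Define
\[
s_j := (m-\kappa_i)B - (k\kappa_i+1)\,\delta_u.
\]
By \eqref{eq:values},
\[
\pair{\epsilon_j}{s_j} = (m-\kappa_i)k + k\kappa_i + 1 = mk+1.
\]
Since $0 \le \delta_u \le B$ on $V$, we also have
\[
(m-\kappa_i)B \ \ge\ s_j \ \ge\ (m-\kappa_{i+1})B.
\]
Chaining these inequalities and using $m \ge \kappa_N$, we get $mB \ge s_{J+1} \ge \dots \ge s_N \ge 0$.

Now let $j \le J$, and put $i = J-j$ and $A := c-B$. By Proposition~\ref{prop:slack}(b), there is a point $u$ with $\epsilon_j(u) = 1$ and $A(u) \ge 1$. Define
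\[
s_j := mc - (m-\kappa_i)A + (k\kappa_i+1)\,\delta_u.
\]
As $\pair{\epsilon_j}{A} = -k$, we again have $\pair{\epsilon_j}{s_j} = mk+1$. Since $0 \le \delta_u \le A$ on $V$,
\[
mc - (m-\kappa_{i+1})A \ \ge\ s_j \ \ge\ mc - (m-\kappa_i)A.
\]
Hence $mc \ge s_1 \ge \dots \ge s_J \ge mc - mA = mB$. The two halves together form a unimodular schedule.
\end{proof}

The bound on $m$ in Proposition~\ref{prop:small} grows with $c$. To obtain one polytope for all $c$, we use a different schedule when $c$ is large.

\begin{prop} \label{prop:large}
If $c \ge 4k$, then there is a unimodular schedule for $c$, for every $m \ge 2$.
\end{prop}

\begin{proof}
Define functions on $V$ by
\[
f_j := m\bigl(B - \lfloor t_j \rfloor + k\bigr) + x_2, \qquad s_j := \min\bigl(mc,\ \max(0,f_j)\bigr).
\]
The $t_j$ are nondecreasing, so $mc \ge s_1 \ge \dots \ge s_N \ge 0$.

Let $\sigma$ be an alcove with $j(\sigma) = j$. The values of $B$ at its vertices are integers, and any two of them differ by at most $k$. By Proposition~\ref{prop:time}(a), the integer $\lfloor t_j \rfloor$ lies between the smallest and the largest of these values. So at every vertex of $\sigma$ we have
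\[
0 \le f_j \le 2mk + c \le \frac{mc}{2} + \frac{mc}{2} = mc.
\]
Thus $s_j = f_j$ on the support of $\epsilon_j$, and \eqref{eq:values} gives $\pair{\epsilon_j}{s_j} = mk+1$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:patterns}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $m \ge 2$ such that $m \ge \kappa_{N(k,c)}$ for each of the finitely many $c < 4k$, and put $P_k := P_{k,m}$. Proper divisors of $k$ are not in $U(P_k)$ by Proposition~\ref{prop:divisors}, and $k$ is in $U(P_k)$ by Proposition~\ref{prop:k}. If $c$ does not divide $k$, then there is a unimodular schedule for $c$, by Proposition~\ref{prop:small} when $c < 4k$ and by Proposition~\ref{prop:large} when $c \ge 4k$. Proposition~\ref{prop:schedule} then gives $c \in U(P_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
The condition on $S$ is necessary by Theorem~\ref{thm:known}(a). Conversely, suppose that it holds. Let $T := \{1,\dots,n\} \setminus S$, choose a prime $\ell > n$, and put
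\[
P := \prod_{b \in T} P_{b\ell}.
\]
If $T$ is empty, we take $P$ to be a point.

Let $1 \le c \le n$. Since $c < \ell$, the integer $c$ is a proper divisor of $b\ell$ if and only if it divides $b$. By Theorem~\ref{thm:main} and \eqref{eq:product}, we therefore have $c \in U(P)$ if and only if $c$ divides no element of $T$. If $c \in S$, it divides no element of $T$ by the condition on $S$. If $c \notin S$, it is itself an element of $T$. Hence $U(P) \cap \{1,\dots,n\} = S$.
\end{proof}

\end{document}
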